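\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Rb}{\bar R}
\newcommand{\contribution}[2]{\par\medskip\noindent\hspace{.2in}%
\begin{minipage}{0.93\textwidth}\textbf{Contribution #1:} #2\end{minipage}\par\medskip}

\title{On the Optimal Prior-Independent Auction for Many Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller who has $k$ identical units and faces $n$ bidders with i.i.d.\ values from an \emph{unknown} regular distribution. By the theorem of Bulow and Klemperer~\cite{BK96}, the Vickrey auction earns at least the optimal revenue from $n-k$ bidders, and hence a $1-k/n$ fraction of the optimal revenue. For a single item, randomization is known to beat this ratio~\cite{FILS15}, but near-tight bounds on the best ratio were available only for two bidders.

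We determine how much any truthful auction can improve on the Vickrey auction, up to absolute constant factors in the improvement, for all $n$ and $k$. For a single item, the optimal ratio is $1-1/n+\Theta(1/n^2)$. For $k\le n^{2/3}$ units, it is
\[
1-\frac kn+\Theta\left(\frac{k^{5/2}}{n^2}\sqrt{\min\left\{k,\ \ln\frac{en}{k^{3/2}}\right\}}\right),
\]
and for $k\ge n^{2/3}$ it is $1-\Theta(n^{-1/3})$. The impossibility results cover all randomized truthful auctions.

We also determine how much extra competition can replace knowledge of the prior. The $k$ extra bidders of Bulow and Klemperer are \emph{exactly} the minimum over all truthful auctions until $k$ reaches order $n^{2/5}/(\log n)^{1/5}$, and fewer suffice from that order on. In general, $\Theta(\min\{k,n^{2/3}\})$ extra bidders are necessary and sufficient. Our auctions set prices by order statistics of the other bids. We analyze them as random quantiles, as is also done in the treatment of sample-based bilateral trade by Cai and Wu~\cite{CW23}.
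\end{abstract}

\section{Introduction}

How much revenue does a seller lose by not knowing the distribution of her bidders' values? We examine this question in its basic setting. There are $k$ identical units and $n$ unit-demand bidders, whose values are drawn independently from a regular distribution $F$. A seller who knows $F$ runs the Vickrey auction with a reserve price~\cite{Mye81}. A \emph{prior-independent} auction must be truthful and cannot depend on $F$. Its approximation ratio is the fraction of the optimal revenue that it guarantees for every regular $F$, and we write $\rho_{n,k}$ for the best such ratio.

Bulow and Klemperer~\cite{BK96} showed that $k$ additional bidders are worth at least as much as the optimal reserve price. It follows that the Vickrey auction without a reserve has ratio $1-k/n$. Fu, Immorlica, Lucier and Strack~\cite{FILS15} showed that this is not optimal for a single item. A line of work has since narrowed down the ratio for two bidders~\cite{AB20,HJL20,Anu26}. For more bidders, to our knowledge, even the first-order behavior was open: could a better auction guarantee $1-1/(2n)$ for one item? Likewise, could a better auction make do with fewer than $k$ additional bidders? We answer both questions.

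\subsection{Our Contributions}

Our bounds are expressed through the quantities
\begin{equation}\label{eq:g}
\varepsilon=\min\Big\{1,\frac{k^{3/2}}{n}\Big\},\qquad
\Lambda=\ln\frac e\varepsilon,\qquad
g(n,k)=k\,\varepsilon\sqrt{\min\{k,\Lambda\}} .
\end{equation}
Since $\Lambda\ge1$ and $\varepsilon\sqrt\Lambda=e^{1-\Lambda}\sqrt\Lambda\le1$, we always have $k\varepsilon\le g(n,k)\le k$. All constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

\contribution{1}{For $k\le n^{2/3}$, we have $\rho_{n,k}=1-k/n+\Theta(g(n,k)/n)$. In particular, $\rho_{n,1}=1-1/n+\Theta(1/n^2)$. Theorem~\ref{thm:small} gives the auctions and Theorem~\ref{thm:hard} gives the matching impossibility.}

Thus the Vickrey auction has the smallest possible loss, including the leading constant, whenever $k=o(n^{2/3})$. The impossibility result does not assume that the auction is anonymous or scale-invariant, or that it serves the highest bidders.

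\contribution{2}{For all $k\le n$, we have $1-\rho_{n,k}=\Theta(\min\{k/n,\,n^{-1/3}\})$. See Theorems~\ref{thm:large} and~\ref{thm:hard}.}

The endpoint $k=n$ is the problem of pricing from $n-1$ samples, where the rate $n^{-1/3}$ was known up to a logarithmic factor~\cite{DRY15,HMR18}. Our result shows that the loss stops growing with the supply at $k=n^{2/3}$.

\paragraph{The number of extra bidders.}
Let $m_{n,k}$ be the least $m$ such that some prior-independent auction with $n$ bidders always earns at least the optimal revenue from $n-m$ bidders. The Bulow--Klemperer theorem says that $m_{n,k}\le k$.

\contribution{3}{We have $m_{n,k}=\Theta(\min\{k,n^{2/3}\})$. The equality $m_{n,k}=k$ holds below a threshold of order $n^{2/5}/(\ln n)^{1/5}$ and fails above a threshold of the same order. See Corollary~\ref{cor:BK}.}

Table~\ref{tab} collects the results. We do not optimize the hidden constants, and those in our proofs are far from tight. In particular, we do not determine $\rho_{n,k}$ exactly for any fixed $n$, and we do not improve the bounds for two bidders.

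\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}\hline
Supply & $n(1-\rho_{n,k})$ & $m_{n,k}$\\ \hline
$1\le k\le \ln n$ & $k-\Theta(k^3/n)$ & $k$\\
$\ln n\le k\ll n^{2/5}/(\ln n)^{1/5}$ & $k-\Theta(k^{5/2}\sqrt{\ln n}/n)$ & $k$\\
$n^{2/5}/(\ln n)^{1/5}\ll k\le n^{2/3}$ & $k-\Theta(k^{5/2}\sqrt{\Lambda}/n)$ & $k-\Theta(k^{5/2}\sqrt{\Lambda}/n)$\\
$n^{2/3}\le k\le n$ & $\Theta(n^{2/3})$ & $\Theta(n^{2/3})$
\end{tabular}
\caption{Optimal loss and optimal number of extra bidders, for large $n$.}\label{tab}
\end{table}

\paragraph{Auctions based on order statistics.}
Our auctions are related to the order statistic mechanisms of Cai and Wu~\cite{CW23}. They observe that a price equal to an order statistic of the samples is a random quantile whose density is a Bernstein polynomial. This lets them compute its guarantee on a one-parameter family of instances, and they suggest that the viewpoint should apply to other problems with few samples. In an auction, the other bids are the samples. We show that a \emph{fixed} distribution over order statistics cannot attain the optimal gain, so we let the bids choose between two of them.

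\begin{mechanism}[Ratio test auction]\label{mech:test}
The parameters are a rank $h<k$ and numbers $u,\delta\in[0,1]$. For each bidder, let $b_j$ be the $j$-th highest bid of the other bidders.
\begin{enumerate}
\item With probability $1-\delta$, offer each bidder her price $b_k$.
\item Otherwise, offer each bidder the price $b_h$ if $u\,b_h\ge b_k$, and the price $b_k$ if not.
\end{enumerate}
\end{mechanism}

The quantile view survives this choice. The ratio of the two quantiles is independent of the larger one, and both the benefit and the risk of the test can be bounded in terms of this ratio.

Here is the intuition for $g(n,k)$. On the worst distribution for the Vickrey auction, withholding half of the units with probability $p$ improves the ratio by about $pk/n$. The risk comes from distributions on which these units should be sold. With $k$ relevant bids, a relative change of $1/\sqrt k$ in the revenue curve goes unnoticed, so withholding costs about $p/\sqrt k$. On those distributions the Vickrey auction has a margin of about $k/n$, which allows $p\approx k^{3/2}/n$. When this probability is small, the auction can afford to act only on a deviation of $z$ standard deviations. This lowers the risk by a further factor of $z$, and $z$ can be as large as $\sqrt{\min\{k,\Lambda\}}$. The main difficulty in the impossibility result is to show that no other rare event does better.

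\subsection{Related Work}

\paragraph{Prior-Independent Auctions.}
Dhangwatnotai, Roughgarden and Yan~\cite{DRY15} developed prior-independent auctions that use other bids as samples. Roughgarden, Talgam-Cohen and Yan~\cite{RTY20} obtain the ratio $1/2$ for every $k$ by limiting the supply. Fu et al.~\cite{FILS15} beat $1-1/n$ for one item by randomly inflating the second price, and obtain $0.512$ for two bidders. We use their auction when $k\le15$ and quantify its gain. For two regular bidders, Allouah and Besbes~\cite{AB20} and Hartline, Johnsen and Li~\cite{HJL20} optimize over random markups. Anunrojwong~\cite{Anu26} shows that serving the lower bidder can help, and places the optimum over scale-free auctions between $0.5248$ and $0.5322$. He also shows that the second-price auction is optimal in that class under a monotone hazard rate. See~\cite{Har26} for a recent survey. The number of extra bidders has mostly been studied for the VCG auction, for instance in~\cite{EFFTW17}, whereas we optimize over the auction as well.

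\paragraph{Pricing from Samples.}
For regular distributions, $\tilde\Theta(\eta^{-3})$ samples are necessary and sufficient to lose at most an $\eta$ fraction of the monopoly revenue~\cite{DRY15,HMR18}. Our auction for large supply adapts the guarded empirical reserve of~\cite{DRY15}. Our first-order impossibility is a two-distribution argument in the style of Huang, Mansour and Roughgarden~\cite{HMR18}; the second-order impossibility for small $k$ needs a continuum of distributions. Rules that compare two samples appear in~\cite{BGMM18,ABB22}. Revenue curves, their averages over order statistics, and triangular worst cases are standard tools in this literature~\cite{BR89,DRY15,FILS15}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Multi-Unit Auctions.}
Throughout, $n\ge2$ and $1\le k\le n$. An auction measurably maps bids to expected payments and to allocation probabilities $y_i\in[0,1]$ with $\sum_i y_i\le k$. It is \emph{truthful} if it is dominant-strategy incentive compatible and individually rational, in expectation over its own randomness. It may depend on $n$ and $k$. Ties are broken at random, as described in Appendix~\ref{app:prelim}.

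\paragraph{Quantiles and Revenue Curves.}
Values are nonnegative and not identically zero. We write bidder $i$'s value as $v(q_i)$, where $q_i$ is uniform on $[0,1]$ and $v(q)=\sup\{w:\Pr[\text{value}\ge w]\ge q\}$. Small quantiles correspond to high values. The revenue curve is $R(q)=q\,v(q)$, with $R(0)=\lim_{q\downarrow0}R(q)$. The distribution is \emph{regular} if $R$ is concave. Let $q^*\in[0,1]$ maximize $R$, and put $\Rb(q)=R(\min\{q,q^*\})$.

\paragraph{Revenue and Approximation Ratio.}
Let $\OPT_n$ be the supremum of the revenue of truthful auctions with $n$ bidders and $k$ units, with $\OPT_0=0$. We define
\[
\rho_{n,k}=\sup_{\text{truthful auctions}}\ \inf_{F\text{ regular}}\ \frac{\Rev}{\OPT_n},
\qquad
\ell_{n,k}=n(1-\rho_{n,k}),
\]
and let $m_{n,k}$ be the least integer $m\ge0$ such that some truthful auction with $n$ bidders has $\Rev\ge\OPT_{n-m}$ for every regular $F$. We use Myerson's theorem in the following form.

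\begin{lemma}[\cite{Mye81,BR89}]\label{lem:myerson}
For a regular distribution, every truthful auction satisfies
\[
\Rev\le nR(0)+\E\Big[\sum_i R'(q_i)\,y_i\Big].
\]
Moreover, $\OPT_n$ equals $nR(0)$ plus the expected sum of the $\min\{k,n\}$ largest among $\Rb'(q_1),\dots,\Rb'(q_n)$.
\end{lemma}

\paragraph{Order Statistics.}
Suppose $k\le n-1$ and fix a bidder. Let $Q_1\le\dots\le Q_{n-1}$ be the quantiles of the other bidders, so that $b_j=v(Q_j)$. The variable $Q_j$ has the Bernstein density
\[
(n-1)\binom{n-2}{j-1}q^{j-1}(1-q)^{n-1-j},
\]
that is, it is $\mathrm{Beta}(j,n-j)$. We write $Q=Q_k$ and $U_j=Q_j/Q$. The variables $U_1,\dots,U_{k-1}$ are the order statistics of $k-1$ independent uniform variables, and they are independent of $Q$. If the bidder is offered $b_J$, where $J\le k$ depends only on the other bids, her expected payment is $\E[R(Q_J)]$.

Our auctions are scale-invariant, so in analyzing them we normalize $R(q^*)=1$. We denote the expected payment of one bidder by $r$. Let $\iota(q)=\Rb(q)-q\Rb'(q)$ be the intercept of the tangent to $\Rb$ at $q$, and define
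\[
O=\E[\Rb(Q)],\qquad I=\E[\iota(Q)] .
\]
Since $0\le\iota\le\Rb$, and $\iota(q)=1$ for $q>q^*$, we have
\begin{equation}\label{eq:chain}
\Pr[Q>q^*]\le I\le O\le1 .
\end{equation}
The number $I$ is the marginal value of a bidder. Measuring the loss against it controls both of our objectives at once.

\begin{lemma}\label{lem:marginal}
For all $k$, we have $m_{n,k}\ge\ell_{n,k}$. If $k\le n-1$, then $\OPT_n=nO$. If in addition some truthful auction has $n(O-r)\le\ell\cdot I$ for every regular distribution, then $\ell_{n,k}\le\ell$ and $m_{n,k}\le\lceil\ell\rceil$.
\end{lemma}

The proof appears in Appendix~\ref{app:prelim}.

\section{Beating the Vickrey Auction with Two Order Statistics}\label{sec:small}

This section constructs the auctions with the optimal order of gain.

\begin{theorem}\label{thm:small}
Let $k\le2n/3$ and $c=1/64000$. Then $\ell_{n,k}\le k-c\,g(n,k)$ and $m_{n,k}\le\lceil k-c\,g(n,k)\rceil$.
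\end{theorem}

We first explain why the choice of the order statistic must depend on the bids. We then bound the margin that the Vickrey auction has away from its worst case, and finally show that the ratio test costs less than this margin.

\subsection{Fixed Distributions over Order Statistics}

Suppose that the rank $J\in\{1,\dots,k\}$ is drawn independently of the bids. This is the analogue of the order statistic mechanisms of~\cite{CW23}. For $R(q)=q$ the ratio is $\E[J]/k$, and for $R(q)=1-q$ it is $1-\E[J]/n$. The smaller of the two is at most $n/(n+k)$. Hence such an auction gains at most $k^2/n^2$ over the Vickrey ratio. For $k\le n^{2/3}$, the gain in Theorem~\ref{thm:small} exceeds this by a factor of order $\sqrt{k\min\{k,\Lambda\}}$.

\subsection{The Margin of the Vickrey Auction}

Let $\Delta(q)=(q-q^*)^+/(1-q^*)$, with $\Delta=0$ if $q^*=1$. By concavity and $R(1)\ge0$,
\begin{equation}\label{eq:Delta}
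0\le\Rb(q)-R(q)\le\Delta(q)\le q .
\end{equation}
So the Vickrey auction loses at most $\E[\Delta(Q)]$ per bidder, an expression with the single parameter $q^*$.

\begin{lemma}\label{lem:margin}
For $j\le n-1$, we have $\E[\Delta(Q_j)]\le\frac jn\Pr[Q_j>q^*]$. If $k\le2n/3$, then
\[
\E[\Delta(Q)]\le\Big(\frac kn-\frac1{24}\min\Big\{q^*,\frac kn\Big\}\Big)\,Y
\]
holds with $Y=O$, and for $k\ge2$ also with $Y=I$.
\end{lemma}

The first statement, with Lemma~\ref{lem:marginal}, recovers the Bulow--Klemperer bound $m_{n,k}\le k$. The second gives a criterion for improving on it.

\begin{lemma}\label{lem:criterion}
Let $k\le2n/3$ and $0\le\gamma\le k/(96n)$. Let $Y=O$, or let $k\ge2$ and $Y=I$. Suppose that
\[
\text{\rm(a)}\quad \E[R(Q)]-r\le\frac{k}{96n}\,Y,
\qquad\qquad
\text{\rm(b)}\quad O-r\le\E[\Delta(Q)]-\gamma+\frac{q^*}{48}.
\]
Then $O-r\le(k/n-\gamma)\,Y$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:margin}.

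\subsection{The Ratio Test}

For $16\le k\le2n/3$, put
\[
z=\max\Big\{1,\tfrac14\sqrt{\min\{k,\Lambda\}}\Big\},\qquad
h=\Big\lceil\frac k2\Big\rceil,\qquad
u=\frac12\Big(1-\frac z{\sqrt k}\Big),\qquad
p=\frac{z\varepsilon}{4000}.
\]
Let $U=U_h$, which is $\mathrm{Beta}(h,k-h)$, and let $\Phi=\Pr[U\le u]$. We run Mechanism~\ref{mech:test} with $\delta=p/\Phi$.

\begin{lemma}\label{lem:test}
With these parameters $\delta\le1$, and Mechanism~\ref{mech:test} satisfies {\rm(a)} and {\rm(b)} with $Y=I$ and $\gamma=pk/(4n)$.
\end{lemma}

For bounded $k$ we use the inflated auction of Fu et al.~\cite{FILS15}.

\begin{mechanism}[Markup auction]\label{mech:markup}
With probability $\delta=k/(120n)$, offer each bidder the price $2b_k$. Otherwise, offer each bidder the price $b_k$.
\end{mechanism}

\begin{lemma}\label{lem:markup}
For $k\le2n/3$, Mechanism~\ref{mech:markup} satisfies {\rm(a)} and {\rm(b)} with $Y=O$ and $\gamma=k^2/(3840n^2)$.
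\end{lemma}

Appendices~\ref{app:test} and~\ref{app:markup} contain the proofs.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $k\ge16$. Since $z\le\sqrt\Lambda$, we have $p\le1/4000$, so $\gamma=pk/(4n)\le k/(96n)$. Also $n\gamma=zk\varepsilon/16000\ge c\,g(n,k)$. Lemmas~\ref{lem:test}, \ref{lem:criterion} and~\ref{lem:marginal} give both claims.

Let $k\le15$. Then $g(n,k)\le k^3/n\le15k^2/n$, so $k^2/(3840n)\ge c\,g(n,k)$. Lemmas~\ref{lem:markup} and~\ref{lem:criterion} give the bound on $\ell_{n,k}$. Since $c\,g(n,k)<1$, the bound on $m_{n,k}$ is just $m_{n,k}\le k$.
\end{proof}

\section{A Near-Optimal Auction for Large Supply}\label{sec:large}

With many units, the seller does better by choosing among a whole range of order statistics.

\begin{theorem}\label{thm:large}
If $k\ge n^{2/3}$, then $\ell_{n,k}\le26\,n^{2/3}$ and $m_{n,k}\le\lceil26\,n^{2/3}\rceil$.
\end{theorem}

\begin{mechanism}[Guarded order statistic auction]\label{mech:guard}
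Let $j_0=\lceil n^{2/3}/2\rceil$. Offer each bidder the price $b_J$, where $J$ maximizes $j\,b_j$ over $j_0\le j\le\min\{k,n-1\}$.
\end{mechanism}

The guard $j_0$ costs about $j_0/n$. Beyond the guard, the normalized quantiles $kU_j/j$ form a martingale, so estimation costs about $1/\sqrt{j_0}$. For the claim on $m_{n,k}$ we must also show that the loss vanishes when extra bidders are worthless, as they are for a point mass. The details are in Appendix~\ref{app:large}.

\section{Hardness Results for All Truthful Auctions}\label{sec:hard}

We now show that the preceding auctions have the best possible order of performance.

\begin{theorem}\label{thm:hard}
There is an absolute constant $C$ such that, for all $n\ge2$ and $1\le k\le n$,
\[
\ell_{n,k}\ge\frac1{32}\min\{k,n^{2/3}\}
\qquad\text{and}\qquad
\ell_{n,k}\ge k-C\,g(n,k).
\]
\end{theorem}

\subsection{The Hard Instances}

Let $F_0(w)=w/(1+w)$, whose revenue curve is $1-q$. For $0<2s\le\theta\le1/2$, let $F_{\theta,s}$ be the regular distribution with revenue curve
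\[
R(q)=
\begin{cases}
1-\theta+(\theta/s-1)\,q & q\le s,\\
1-q & q\ge s.
\end{cases}
\]
Under $F_0$ every sale has negative virtual value. Under $F_{\theta,s}$ the bidders in the top $s$ quantile should be served. We describe a bid $v_i$ by $x_i=1/(1+v_i)$, which is uniform on $[0,1]$ under $F_0$, and define
\[
N(s)=\#\{i:x_i\le s\},\qquad S(s)=\sum_{i:\,x_i\le s}\Big(\frac{2x_i}s-1\Big).
\]
Fix a truthful auction and write its ratio as $1-\ell/n$. Let $A=\sum_iy_i$ be the number of units it sells, and let $A_s$ be the part of this sum that comes from bidders with $x_i\le s$. We use $\E_0$ for expectation under $F_0$.

\begin{lemma}\label{lem:family}
The likelihood ratio of a bid profile under $F_{\theta,s}$ relative to $F_0$ is
\[
L_{\theta,s}=\prod_{i:\,x_i\le s}\psi_\theta(x_i/s),
\qquad\text{where}\quad
\psi_\theta(t)=\frac{1-\theta}{(1-\theta t)^2}\ge e^{\theta(2t-1)-\theta^2}.
\]
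In particular, $\ln L_{\theta,s}\ge\theta S(s)-\theta^2N(s)$. Moreover,
\begin{equation}\label{eq:two}
\E_0[A]\le\ell,
\qquad
\E_0\Big[L_{\theta,s}\big(\min\{N(s),k\}-A_s\big)\Big]\le\frac{2s}\theta\,\ell .
\end{equation}
\end{lemma}

\subsection{Bounding the Number of Withheld Units}

One alternative distribution is enough for the first-order bound.

\begin{lemma}\label{lem:first}
We have $\ell\ge\min\{k,n^{2/3}\}/32$.
\end{lemma}

For the second-order bound, let $D=k-A$ be the number of withheld units. If $\ell\le k$, then \eqref{eq:two} gives
\begin{equation}\label{eq:key}
\E_0\Big[D\,L_{\theta,s}\,\one[N(s)\ge k]\Big]\le\frac{2ks}\theta
\qquad\text{whenever } 0<2s\le\theta\le\tfrac12 .
\end{equation}
The auction may withhold units only on rare profiles. We therefore need alternatives with a large likelihood ratio on all profiles, except for a set of probability $O(g(n,k)/k)$. For large $k$, concentration lets us use a single alternative. For small $k$, we cover the profiles with alternatives at every scale.

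\begin{lemma}\label{lem:gauss}
If $\ell\le k$ and $k\ge4\Lambda$, then $\E_0[D]=O(g(n,k))$.
\end{lemma}

\begin{lemma}\label{lem:poisson}
If $\ell\le k$ and $k<4\Lambda$, then $\E_0[D]=O(g(n,k))$.
\end{lemma}

The four lemmas are proved in Appendix~\ref{app:hard}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The first inequality is Lemma~\ref{lem:first}. For the second, we may assume $\ell\le k$. By \eqref{eq:two}, $\ell\ge k-\E_0[D]$, and Lemmas~\ref{lem:gauss} and~\ref{lem:poisson} bound $\E_0[D]$.
\end{proof}

\begin{remark}
The proof uses incentive constraints only through Lemma~\ref{lem:myerson}. It therefore also applies to prior-independent auctions that are Bayesian incentive compatible and interim individually rational under every regular distribution.
\end{remark}

\section{The Optimal Ratio and the Number of Extra Bidders}\label{sec:combine}

We conclude by combining the upper and lower bounds.

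\begin{corollary}\label{cor:ratio}
For all $k\le n$, we have $1-\rho_{n,k}=\Theta(\min\{k/n,n^{-1/3}\})$. For $k\le n^{2/3}$, we have $\rho_{n,k}=1-k/n+\Theta(g(n,k)/n)$.
\end{corollary}

\begin{proof}
For integers $n\ge2$ and $k\le n^{2/3}$ we have $k\le2n/3$. Now apply Theorems~\ref{thm:small}, \ref{thm:large} and~\ref{thm:hard}.
\end{proof}

\begin{corollary}\label{cor:BK}
For all $k\le n$, we have $m_{n,k}=\Theta(\min\{k,n^{2/3}\})$. For $k\le2n/3$,
\[
k-C\,g(n,k)\le m_{n,k}\le\lceil k-c\,g(n,k)\rceil .
\]
Put $\kappa_n=n^{2/5}/(\ln n)^{1/5}$. There are constants $c_1,c_2>0$ such that, for all large $n$, we have $m_{n,k}=k$ if $k\le c_1\kappa_n$, and $m_{n,k}<k$ if $k\ge c_2\kappa_n$.
\end{corollary}

\begin{proof}
The first two claims follow from the same three theorems and $m_{n,k}\ge\ell_{n,k}$. The function $g(n,k)$ is increasing in real $k\ge1$. For fixed $t>0$, we have $g(n,t\kappa_n)\to t^{5/2}\sqrt{2/5}$ as $n\to\infty$. So for suitable $c_1,c_2$ and large $n$, we have $C\,g(n,k)<1$ when $k\le c_1\kappa_n$, and $c\,g(n,k)\ge1$ when $k\ge c_2\kappa_n$. This settles the last claim for $k\le2n/3$. For $k>2n/3$ it follows from Theorem~\ref{thm:large}.
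\end{proof}

\appendix

\section{Tie Breaking and Missing Proofs in Section~\ref{sec:prelim}}\label{app:prelim}

\paragraph{Tie breaking.}
The auction attaches an independent uniform tag to each bidder and ranks equal bids by their tags. Jointly with the values, this ranking is distributed as the ranking by quantiles. A bidder who is offered $b_j$ wins if she outranks the $j$-th highest other bidder. A bidder who is offered $2b_k$ wins if she bids at least $2b_k$ and outranks the $k$-th highest other bidder. In all our auctions a winner is among the $k$ highest bidders, so the supply constraint holds. Her price depends only on the other bids, so the auctions are truthful for every outcome of their randomness.

\paragraph{The term $R(0)$ in Lemma~\ref{lem:myerson}.}
A bidder's interim allocation $y(q)$ is nonincreasing. Myerson's payment identity bounds her expected payment by
\[
y(1)R(1)+\int R\,d(-y)=R(0)\,y(0+)+\int_0^1R'(q)\,y(q)\,dq ,
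\]
and $y(0+)\le1$. The stated value of $\OPT_n$ is attained by the Vickrey auction with reserve $v(q^*)$. If $q^*=0$, it is approached with reserves $v(q)$ as $q\downarrow0$.

\begin{proof}[Proof of Lemma~\ref{lem:marginal}]
Let $\phi$ be the $k$-th largest of $\Rb'(q_1),\dots,\Rb'(q_{n-1})$, with $\phi=0$ if $n-1<k$. By Lemma~\ref{lem:myerson},
\[
\OPT_n-\OPT_{n-1}=R(0)+\E\big[(\Rb'(q_n)-\phi)^+\big].
\]
Adding bidders can only increase $\phi$, so $\OPT_n$ is concave in $n$. Hence $\OPT_{n-m}\ge(1-m/n)\OPT_n$, which gives $m_{n,k}\ge\ell_{n,k}$.

Let $k\le n-1$. Then $\phi=\Rb'(Q)$, and the display equals
\[
R(0)+\E\int_0^Q\big(\Rb'(q)-\Rb'(Q)\big)\,dq=I .
\]
Similarly, $\OPT_n=n\big(R(0)+\E\int_0^Q\Rb'(q)\,dq\big)=nO$. Suppose $\OPT_n-\Rev\le\ell I$. Since $I\le O$, the ratio is at least $1-\ell/n$. By concavity, $\OPT_n-\OPT_{n-m}\ge mI$ for $m\le n$. Hence $\Rev\ge\OPT_{n-m}$ for $m=\min\{n,\lceil\ell\rceil\}$.
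\end{proof}

\section{Missing Proofs in Section~\ref{sec:small}}

\subsection{Proofs of Lemma~\ref{lem:margin} and Lemma~\ref{lem:criterion}}\label{app:margin}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
The case $q^*=1$ is trivial, so let $q^*<1$. Let $B\sim\mathrm{Bin}(n-1,q^*)$ count the other bidders with quantile at most $q^*$. Then $Q_j>q^*$ exactly when $B<j$. The number $\E[\Delta(Q_j)]$ is the probability that a bidder whose quantile is uniform on $[q^*,1]$ ranks among the top $j$. Given $B$, her rank among the $n-B$ bidders in $[q^*,1]$ is uniform. Therefore
\begin{equation}\label{eq:binom}
\E[\Delta(Q_j)]=\E\Big[\frac{(j-B)^+}{n-B}\Big].
\end{equation}
Since $(j-b)/(n-b)\le j/n$, the first claim follows.

Let $2\le k\le2n/3$. For $b<k$,
\[
\frac{k-b}{n-b}=\frac kn-\frac bn\cdot\frac{n-k}{n-b}\le\frac kn-\frac b{3n}.
\]
Put $\lambda=(n-1)q^*$. If $\lambda\le(k-1)/2$, then
\[
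\E[B\mid B<k]\ge\E\big[B\,\one[B<k]\big]\ge\lambda-\frac{\E[B(B-1)]}{k-1}\ge\lambda-\frac{\lambda^2}{k-1}\ge\frac\lambda2 .
\]
The conditional laws of $B$ given $B<k$ have monotone likelihood ratios in $q^*$, so their means are nondecreasing in $q^*$. Thus for every $q^*$,
\[
\E[B\mid B<k]\ge\tfrac12\min\big\{\lambda,\tfrac{k-1}2\big\}\ge\tfrac18\min\{nq^*,k\}.
\]
Substituting into \eqref{eq:binom} proves the second claim with $\Pr[Q>q^*]$ in place of $Y$. By \eqref{eq:chain}, it holds with $I$ and with $O$.

Finally, let $k=1$. Then $\E[\Delta(Q)]=(1-q^*)^{n-1}/n$. If $q^*=0$, then $O=1$ and the claim holds. Otherwise, concavity and the AM--GM inequality give
\[
O\ge\E\Big[\min\Big\{1,\frac Q{q^*}\Big\}\Big]=\frac1n\sum_{i=0}^{n-1}(1-q^*)^i\ge(1-q^*)^{(n-1)/2}.
\]
Hence $n\,\E[\Delta(Q)]/O\le e^{-nq^*/4}\le1-\min\{nq^*,1\}/5$, which is stronger than required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
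If $q^*\ge k/(2n)$, then \eqref{eq:Delta}, Lemma~\ref{lem:margin} and (a) give
\[
O-r\le\E[\Delta(Q)]+\frac k{96n}Y\le\Big(\frac kn-\frac k{48n}+\frac k{96n}\Big)Y\le\Big(\frac kn-\gamma\Big)Y .
\]
If $q^*<k/(2n)$, then Markov's inequality gives $\Pr[Q\le q^*]\le(n-1)q^*/k\le1/2$. So $1/2\le Y\le1$ by \eqref{eq:chain}. Lemma~\ref{lem:margin} and (b) now give
\[
O-r\le\frac knY-\frac{q^*}{24}Y-\gamma+\frac{q^*}{48}\le\Big(\frac kn-\gamma\Big)Y .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}\label{app:test}

Put $a=z\sqrt k/4$. The definitions give $1\le z\le\min\{\sqrt k/4,\sqrt\Lambda\}$, and therefore
\begin{equation}\label{eq:params}
a\ge1,\qquad \frac38\le u<\frac12,\qquad p\le\frac1{4000},\qquad
\frac pa=\frac{\varepsilon}{1000\sqrt k}\le\frac k{1000n}.
\end{equation}
We first record the properties of $U$ that we need.

\begin{lemma}\label{lem:beta}
We have $\Phi\ge p$, and
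\[
\E\Big[\frac{\one[U\le u]}U\Big]\le6\Phi,
\qquad
\E\Big[\frac{(1-U/u)^+}U\Big]\le\frac{3\Phi}a .
\]
\end{lemma}

\begin{proof}
Put $d=k-h-1$, so that $k/4\le d\le k/2$ and $d\le h-1$. The variable $\sigma=1-2U$ has density proportional to $(1-\sigma)^{2h-k}(1-\sigma^2)^d$ on $[-1,1]$, where $2h-k\in\{0,1\}$. By symmetry, this function has integral
\[
\int_{-1}^1(1-\sigma^2)^d\,d\sigma\le\sqrt{\pi/d}\le2\sqrt{\pi/k}.
\]
On the interval $[z/\sqrt k,(z+1)/\sqrt k]\subseteq[0,1/2]$, it is at least $\frac12e^{-2d\sigma^2}\ge\frac12e^{-4z^2}$. Since $U\le u$ means $\sigma\ge z/\sqrt k$, we obtain $\Phi\ge e^{-4z^2}/8$. If $z=1$, this exceeds $1/4000\ge p$. If $z>1$, then $z\le\sqrt\Lambda/4$, and so
\[
z\varepsilon\le\tfrac14\sqrt\Lambda\,e^{1-\Lambda}\le e^{-\Lambda/4}\le e^{-4z^2}.
\]
Again $p\le\Phi$.

Let $f$ be the density of $U$. For $0<t\le u$,
\[
\frac{tf'(t)}{f(t)}=h-1-\frac{d\,t}{1-t}\ge(h-1)(1-2u)\ge\frac k4\cdot\frac z{\sqrt k}=a .
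\]
Thus $f(t)/t^a$ is nondecreasing on $(0,u]$. Conditioned on $U\le u$, the variable $W=U/u$ therefore stochastically dominates the law with density $(a+1)w^a$ on $[0,1]$. Under this conditioning, $\E[1/W]\le(a+1)/a\le2$ and $\E[(1-W)/W]\le1/a$. Dividing by $u\ge3/8$ gives both bounds.
\end{proof}

We now verify (a) and (b). The test $u\,b_h\ge b_k$ passes exactly when
\begin{equation}\label{eq:pass}
R(Q_h)\ge\frac Uu\,R(Q).
\end{equation}
Let $G=R(Q_h)-R(Q)$ if the test passes, and $G=0$ otherwise. Then $r=\E[R(Q)]+\delta\,\E[G]$. By \eqref{eq:pass}, whenever the test passes,
\begin{equation}\label{eq:risk}
G\ge-R(Q)\,(1-U/u)^+ .
\end{equation}

\paragraph{Condition (a).}
We claim that $R(Q)\le\iota(Q)/U$ whenever the test passes. If $Q>q^*$, this holds because $\iota(Q)=1$. If $Q<q^*$, the tangent at $Q$ gives $R(UQ)\le\iota(Q)+U\,R(Q)$, while \eqref{eq:pass} gives $R(UQ)\ge2U\,R(Q)$. The claim follows.

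Consequently, $G\ge-\iota(Q)(1-U/u)^+/U$ almost surely. Using the independence of $U$ and $Q$, Lemma~\ref{lem:beta} and \eqref{eq:params},
\[
\E[R(Q)]-r\le\delta\cdot\frac{3\Phi}a\cdot I=\frac{3p}a\,I\le\frac k{96n}\,I .
\]

\paragraph{Condition (b).}
If $Q_h\ge q^*$, then $R(Q_h)\ge R(Q)$, so $G\ge0$. On the event $\mathcal E=\{U\le u,\ Q_h\ge q^*\}$, the test passes by \eqref{eq:pass}, and concavity on $[q^*,Q]$ gives
\[
G\ge\frac{Q-Q_h}{Q-q^*}\big(1-R(Q)\big)\ge(1-U)\big(1-R(Q)\big)\ge\frac12\big(\Rb(Q)-R(Q)\big).
\]
If $Q_h<q^*$, then $q^*/(UQ)>1$, and \eqref{eq:risk} gives $G\ge-(1-U/u)^+\,q^*/(UQ)$. Combining these cases with \eqref{eq:Delta},
\begin{equation}\label{eq:btest}
O-r\le\E\Big[\Delta(Q)\Big(1-\frac\delta2\one_{\mathcal E}\Big)\Big]
+\delta q^*\,\E\Big[\frac{(1-U/u)^+}U\Big]\,\E\Big[\frac1Q\Big].
\end{equation}
On $\mathcal E$ we have $Q\ge2q^*$, so $\Delta(Q)\ge Q/2$. Also, $Q<q^*/U$ when $Q_h<q^*$, so
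\[
\E[Q\,\one_{\mathcal E}]\ge\Phi\,\E[Q]-q^*\,\E\Big[\frac{\one[U\le u]}U\Big]\ge\Phi\Big(\frac kn-6q^*\Big).
\]
Finally, $\E[1/Q]=(n-1)/(k-1)\le16n/(15k)$. Substituting into \eqref{eq:btest} and using \eqref{eq:params},
\[
O-r\le\E[\Delta(Q)]-\frac{pk}{4n}+q^*\Big(\frac{3p}2+\frac{16}5\cdot\frac{pn}{ak}\Big)
\le\E[\Delta(Q)]-\frac{pk}{4n}+\frac{q^*}{48}.
\]
This proves Lemma~\ref{lem:test}.\qed

\subsection{Proof of Lemma~\ref{lem:markup}}\label{app:markup}

The markup loses at most $R(Q)$ when it is used. So $\E[R(Q)]-r\le\delta O$, which gives (a).

For (b), condition on $Q<1$, and first suppose $Q>2q^*$. Then $v(Q)<2v(Q)\le2/Q<1/q^*$. The function $v$ is continuous and tends to $1/q^*$, possibly $\infty$, as $q\downarrow q^*$. Hence $v(Q')=2v(Q)$ for some $Q'\in(q^*,Q)$, and the price $2b_k$ earns at least $R(Q')=2R(Q)Q'/Q$. Put $\eta=1-R(Q)$.
\begin{itemize}
\item If $Q'\le3Q/4$, concavity on $[q^*,Q]$ gives $R(Q')-R(Q)\ge\eta/4$.
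\item If $Q'>3Q/4$, then $R(Q')-R(Q)\ge R(Q)/2=(1-\eta)/2$.
\end{itemize}
In both cases, the conditional loss relative to $\Rb(Q)$ is at most $\eta-\delta\eta(1-\eta)/4$. This expression is increasing in $\eta$. Since $\eta\le\Delta(Q)$ and $Q/2\le\Delta(Q)\le Q$, it is at most $\Delta(Q)-\delta Q(1-Q)/8$.

If $Q\le2q^*$, the conditional loss is at most
\[
\Delta(Q)+\delta\le\Delta(Q)-\frac\delta8Q(1-Q)+\frac{33}{32}\delta .
\]
By Markov's inequality, $\Pr[Q\le2q^*]\le2nq^*/k$. For integers $n\ge2$ and $k\le2n/3$, we have $\E[Q(1-Q)]=\frac kn\cdot\frac{n-k}{n+1}\ge\frac k{4n}$. Therefore
\[
O-r\le\E[\Delta(Q)]-\frac{\delta k}{32n}+\frac{33}{32}\cdot\frac{q^*}{60}
\le\E[\Delta(Q)]-\frac{k^2}{3840n^2}+\frac{q^*}{48},
\]
which is (b).\qed

\section{Proof of Theorem~\ref{thm:large}}\label{app:large}

The theorem is trivial for $n<64$, so assume $n\ge64$. Then $j_0\ge8$. We first show that, whenever $j_0\le k\le n-1$, Mechanism~\ref{mech:guard} satisfies
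\begin{equation}\label{eq:guard}
O-r\le25\,n^{-1/3}\,I .
\end{equation}

\paragraph{Two martingales.}
Define
\[
M_j=\frac{kU_j}j\quad(j_0\le j\le k),
\qquad
M'_j=\frac{k(1-U_j)}{k-j}\quad(j_0\le j<k).
\]
Since $\E[U_j\mid U_{j+1},\dots,U_k]=\frac j{j+1}U_{j+1}$, the sequence $M_j$ is a martingale as $j$ decreases from $k$, with $M_k=1$. By reflection, $M'_j$ is a martingale as $j$ increases. Put
\[
Z=\max_j|M_j-1|,\qquad V=\max_{j<k}\frac{M'_j}{M_j},
\]
with $V=0$ if $k=j_0$. Both are independent of $Q$. The moments of the Beta distribution give
\[
\mathrm{Var}(M_{j_0})\le\frac1{j_0},\qquad
\E\big[(M'_{k-1})^4\big]\le24,\qquad
\E\big[M_{j_0}^{-4}\big]\le\Big(\frac{j_0}{j_0-4}\Big)^4\le16 .
\]
Apply Doob's maximal inequality to $M_j-1$, to $M'_j$, and to the submartingale $1/M_j$. With the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:doob}
\|Z\|_2\le\frac2{\sqrt{j_0}},
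\qquad
\|V\|_2\le\Big(\frac43\cdot24^{1/4}\Big)\Big(\frac43\cdot2\Big)\le8 .
\end{equation}
Since $R(Q_j)=(Q/k)\,M_j\cdot j\,b_j$, the choice of $J$ implies
\begin{equation}\label{eq:erm}
R(Q_J)\ge\frac{M_J}{M_j}\,R(Q_j)\qquad(j_0\le j\le k).
\end{equation}

\paragraph{The case $Q<q^*$.}
Taking $j=k$ in \eqref{eq:erm} shows that $\Rb(Q)-R(Q_J)\le R(Q)\,Z\,\one[J<k]$. Suppose $J<k$. The tangent at $Q$ gives $Q\,b_J\le\iota(Q)/U_J+R(Q)-\iota(Q)$. Together with $J\,b_J\ge k\,b_k=kR(Q)/Q$, this gives
\[
R(Q)\le\iota(Q)\,\frac{J(1-U_J)}{(k-J)\,U_J}\le\iota(Q)\,V .
\]
Hence $\Rb(Q)-R(Q_J)\le\iota(Q)\,ZV$.

\paragraph{The case $Q>q^*$.}
Here $\Rb(Q)=\iota(Q)=1$. Every ratio $M_i/M_j$ is at least $(1-2Z)^+$. If $Q_{j_0}>q^*$, then $R(Q_{j_0})\ge1-\Delta(Q_{j_0})$. Otherwise, $Q_j\le q^*<Q_{j+1}$ for some $j_0\le j<k$, and concavity gives
\[
R(Q_j)\ge\frac{Q_j}{Q_{j+1}}=\frac j{j+1}\cdot\frac{M_j}{M_{j+1}}\ge\Big(1-\frac1{j_0}\Big)(1-2Z)^+ .
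\]
In both cases \eqref{eq:erm} yields $\Rb(Q)-R(Q_J)\le4Z+1/j_0+\Delta(Q_{j_0})$.

\paragraph{Combining the cases.}
By \eqref{eq:doob}, both $\E[ZV]$ and $\E[4Z]$ are at most $16/\sqrt{j_0}$. By Lemma~\ref{lem:margin} and \eqref{eq:chain}, $\E[\Delta(Q_{j_0})]\le(j_0/n)\,I$. Therefore
\[
O-r\le\Big(\frac{16}{\sqrt{j_0}}+\frac1{j_0}+\frac{j_0}n\Big)I\le25\,n^{-1/3}\,I ,
\]
which is \eqref{eq:guard}. For $k\le n-1$, the theorem now follows from Lemma~\ref{lem:marginal}.

For $k=n$, we have $\OPT_{n-m}=n-m$ under our normalization, and the auction is the one for $n-1$ units. Since $\Rb(q)\ge q$, inequality \eqref{eq:guard} gives $r\ge\E[Q_{n-1}]-25n^{-1/3}$. Hence $\Rev\ge n-1-25n^{2/3}\ge n-26n^{2/3}$, which proves both claims.\qed

\section{Missing Proofs in Section~\ref{sec:hard}}\label{app:hard}

\subsection{Proof of Lemma~\ref{lem:family}}

Under $F_{\theta,s}$, a bidder with quantile $q\ge s$ has $x=q$. A bidder with quantile $q\le s$ has $1/x=(1-\theta)/q+\theta/s$, that is, $q=(1-\theta)x/(1-\theta x/s)$. Differentiating shows that $x$ has density $\psi_\theta(x/s)$ on $[0,s]$ and density $1$ on $[s,1]$. The lower bound on $\psi_\theta$ follows from $\ln(1-\theta)\ge-\theta-\theta^2$ for $\theta\le1/2$, and from $-2\ln(1-\theta t)\ge2\theta t$.

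Under $F_0$ we have $R(0)=1$ and $R'=-1$. Lemma~\ref{lem:myerson} gives $\OPT_n=n$ and $\Rev\le n-\E_0[A]$. Since $\Rev\ge n-\ell$, the first inequality in \eqref{eq:two} follows.

Under $F_{\theta,s}$, the slope $R'$ is $K=\theta/s-1\ge\theta/(2s)$ for bidders with $x_i<s$, and is negative for the others. Lemma~\ref{lem:myerson} gives
\[
\OPT_n-\Rev\ge K\cdot\E_0\Big[L_{\theta,s}\big(\min\{N(s),k\}-A_s\big)\Big].
\]
Since $R\le1$, we have $\OPT_n\le n$, so the left side is at most $\ell$. This is the second inequality. Its integrand is nonnegative, and on the event $N(s)\ge k$ it is at least $L_{\theta,s}D$. This justifies \eqref{eq:key}.\qed

\subsection{Proof of Lemma~\ref{lem:first}}

Let $\lambda=\min\{k,n^{2/3}\}/4$, $s=\lambda/n$ and $\theta=2s\le1/2$. Write $N=N(s)$ and $L=L_{\theta,s}$. Add the two inequalities in \eqref{eq:two}, and use $0\le A_s\le\min\{A,N,k\}$:
\[
2\ell\ge\E_0\big[A_s+L\,(\min\{N,k\}-A_s)\big]\ge\E_0\big[\min\{1,L\}\min\{N,k\}\big].
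\]
Given $N$, the variable $S(s)$ is symmetric. So $L\ge e^{-\theta^2N}$ with conditional probability at least $1/2$. Let $B\sim\mathrm{Bin}(n-1,s)$. Size-biasing and Jensen's inequality give
\[
4\ell\ge\E_0\big[e^{-\theta^2N}\min\{N,k\}\big]
\ge\lambda\,\E\Big[e^{-\theta^2(1+B)}\frac k{k+B}\Big]
\ge\lambda\,e^{-\theta^2(1+\lambda)}\frac k{k+\lambda}.
\]
Here $\theta^2\le1/4$, $\theta^2\lambda=4ns^3\le1/16$ and $\lambda\le k/4$. The right side is thus at least $\frac45e^{-5/16}\lambda\ge\lambda/2$, and $\ell\ge\lambda/8$.\qed

\subsection{Proof of Lemma~\ref{lem:gauss}}

In this case $g(n,k)=k\varepsilon\sqrt\Lambda$. If $\varepsilon\sqrt\Lambda\ge1/4$, then $D\le k\le4g(n,k)$. Otherwise $\varepsilon=k^{3/2}/n$, and we take
\[
s=\frac{2k}n,\qquad\theta=\frac1{\sqrt{k\Lambda}} .
\]
These satisfy $2s\le\theta\le1/2$, because $4\varepsilon\sqrt\Lambda\le1$ and $k\ge4$. Let $\mathcal G$ be the event that $k\le N(s)\le4k$ and $S(s)\ge-3\sqrt{k\Lambda}$.

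Under $F_0$, the variable $N(s)$ is binomial with mean $2k$. By Chernoff bounds, the events $N(s)<k$ and $N(s)>4k$ each have probability at most $e^{-k/4}\le e^{-\Lambda}$. Given $N(s)\le4k$, the variable $S(s)$ is a sum of at most $4k$ independent uniform variables on $[-1,1]$. By Hoeffding's inequality, it falls below $-3\sqrt{k\Lambda}$ with probability at most $e^{-9\Lambda/8}$. So $\mathcal G$ fails with probability at most $3e^{-\Lambda}\le2\varepsilon$.

On $\mathcal G$ we have $\ln L_{\theta,s}\ge-3-4/\Lambda\ge-7$. Since $2ks/\theta=4g(n,k)$, inequality \eqref{eq:key} gives
\[
\E_0[D]\le4e^7g(n,k)+2k\varepsilon\le(4e^7+2)\,g(n,k),
\]
as required.\qed

\subsection{Proof of Lemma~\ref{lem:poisson}}

Put $T_0=2^{24}k$ and $\bar T=n^{2/3}/2$. We have $k<4\Lambda\le4\ln(en)$. So there is an absolute constant $n_0$ such that, for $n\ge n_0$,
\[
4kT_0\le n,\qquad T_0<\bar T,\qquad e^{-\bar T/16}\le1/n .
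\]
If $n<n_0$, then $D\le k\le n_0k\varepsilon\le n_0\,g(n,k)$. Assume $n\ge n_0$. Then $\varepsilon=k^{3/2}/n$ and $g(n,k)\ge k^3/(2n)$, so it suffices to prove $\E_0[D]=O(k^3/n)$. Let $x_{(k)}$ be the $k$-th smallest of $x_1,\dots,x_n$. We split the profiles according to its size.

\paragraph{Profiles with $x_{(k)}\le T_0/n$.}
Let $\theta=1/(2k)$ and $s_i=(3/4)^iT_0/n$ for $i\ge0$. Then $2s_i\le\theta\le1/2$. We have $\psi_\theta\ge1-\theta$ on $[0,1]$, and Lemma~\ref{lem:family} gives $\psi_\theta(t)\ge1$ for $t\ge3/4$.

Suppose $x_{(k)}\in(s_{i+1},s_i]$. Then $N(s_i)\ge k$, and at most $k-1$ bidders have $x/s_i\le3/4$. Hence $L_{\theta,s_i}\ge(1-\theta)^{k-1}\ge1/2$. By \eqref{eq:key}, these profiles contribute at most $8k^2s_i$ to $\E_0[D]$. Summing over $i$,
\begin{equation}\label{eq:part1}
\E_0\big[D\,\one[x_{(k)}\le T_0/n]\big]\le32k^2T_0/n=O(k^3/n).
\end{equation}

\paragraph{Profiles with $x_{(k)}>T_0/n$.}
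Such a profile has too few high bids. We show that the scales at which the count recovers give enough likelihood to the alternatives.

For $T\in[T_0,\bar T]$, take $s=T/n$ and $\theta=T^{-1/2}$, and write $N_T$, $S_T$ and $L_T$ for the corresponding variables. Since $2T^{3/2}\le n$, we have $2s\le\theta\le1/2$. So \eqref{eq:key} reads
\begin{equation}\label{eq:scale}
\E_0\big[D\,L_T\,\one[N_T\ge k]\big]\le\frac{2k\,T^{3/2}}n .
\end{equation}
Consider the continuous, piecewise smooth function
\[
H(T)=\frac1T\sum_{i=1}^n\Big(1-\frac{nx_i}T\Big)^+ .
\]
Direct calculation gives
\begin{equation}\label{eq:H}
H'(T)=\frac{S_T}{T^2}\quad\text{almost everywhere},
\qquad
N_T=S_T+2T\,H(T).
\end{equation}
Under $F_0$, the variable $\bar TH(\bar T)$ is a sum of independent $[0,1]$-valued variables and has mean $\bar T/2$. By a Chernoff bound, $H(\bar T)<1/4$ with probability at most $e^{-\bar T/16}\le1/n$. These profiles contribute at most $k/n$ to $\E_0[D]$.

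Now fix a profile with $H(\bar T)\ge1/4$ and $T_1:=nx_{(k)}>T_0$. For $T_0\le T\le T_1$ we have $H(T)\le k/T<1/8$. Hence $T_1<\bar T$, and there is a first point $T_2\in(T_1,\bar T]$ with $H(T_2)=1/4$. Put $\zeta_T=S_T/\sqrt T$. By \eqref{eq:H},
\begin{equation}\label{eq:rise}
\int_{T_1}^{T_2}\zeta_T\,T^{-3/2}\,dT=H(T_2)-H(T_1)\ge\frac18 .
\end{equation}
On $[T_1,T_2]$ we have $N_T\ge k$ and $N_T\le S_T+T/2$. Wherever $\zeta_T\ge0$, it follows that
\[
\ln L_T\ge\theta S_T-\theta^2N_T\ge(1-\theta)\zeta_T-\tfrac12\ge\tfrac12(\zeta_T-1).
\]
Thus $(\zeta_T^+)^9\le C_1L_T$ throughout $[T_1,T_2]$, where $C_1=2^9\cdot9!\cdot\sqrt e$. Considering separately the cases $\zeta_T\le T^{1/4}$ and $\zeta_T>T^{1/4}$, we get
\[
\zeta_T\le T^{1/4}+T^{-2}(\zeta_T^+)^9\le T^{1/4}+C_1T^{-2}L_T .
\]
Substitute this into \eqref{eq:rise}. Since $\int_{T_0}^\infty T^{-5/4}\,dT=4T_0^{-1/4}\le1/16$, every profile under consideration satisfies
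\[
1\le16\,C_1\int_{T_0}^{\bar T}T^{-7/2}\,L_T\,\one[N_T\ge k]\,dT .
\]
Multiply by $D$, take expectations, and apply \eqref{eq:scale}. Including the exceptional profiles,
\[
\E_0\big[D\,\one[x_{(k)}>T_0/n]\big]\le\frac kn+\frac{32\,C_1k}n\int_{T_0}^\infty T^{-2}\,dT=O(k/n).
\]
Together with \eqref{eq:part1}, this gives $\E_0[D]=O(k^3/n)$.\qed

\end{document}
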